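# A short proof of the tracking theorem for $\ell_p$ norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Błasiok, Ding and Nelson showed that for $0<p\le2$ the $\ell_p$ norm of an insertion-only stream can be estimated at all times in little more space than one query needs. We give a one-page proof of their weak and strong tracking theorems from the ordinary one-query guarantee of Indyk's sketch. After multiplying the coordinates by random signs, we cut the stream into epochs so short that, with constant probability per epoch, no counter moves appreciably. A whole epoch then behaves like one query, and the median trick finishes the proof. An appendix also proves the one-query guarantee, so only textbook facts are assumed.

## 1. Introduction

A stream $i_1,\dots,i_m\in[n]$ is fixed in advance, with $n,m\ge 2$. Let $x^t\in\mathbb R^n$ be the frequency vector of its first $t$ items, and let $L_t=\|x^t\|_p$. Then
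$$1=L_1\le\dots\le L_m\le m^{\max(1,1/p)}.$$
As in [BDN], $p\in(0,2]$ is fixed and constants may depend on it.

**Theorem 1** ([BDN, Theorems 12 and 14]). *Let $0<\varepsilon,\delta<1/2$. There are streaming algorithms whose outputs $\hat L_t$ satisfy the following with probability at least $1-\delta$.*

* ***Weak tracking:*** *$|\hat L_t-L_t|\le\varepsilon L_m$ for all $t\in[m]$, using*
$$O\big(\varepsilon^{-2}\log(nm)\,(\log\tfrac1\varepsilon+\log\tfrac1\delta)\big)\text{ bits.}$$
* ***Strong tracking:*** *$|\hat L_t-L_t|\le\varepsilon L_t$ for all $t\in[m]$, using*
$$O\big(\varepsilon^{-2}\log(nm)\,(\log\tfrac1\varepsilon+\log\tfrac1\delta+\log\log m)\big)\text{ bits.}$$

### Previous results

Call $O(\log(nm))$ bits a *word*. One query can be answered with constant probability in $O(\varepsilon^{-2})$ words [AMS, Ind, KNW]. A union bound over time gives tracking at the cost of a factor $\log m$. For $1<p\le2$, Huang, Tai and Yi [HTY] replaced this factor by $\log n+\log\log m+\log(1/\varepsilon)$, not counting stored randomness when $p<2$. For $p=2$, see [BCIW, BCINWW, CLN]; in that case weak tracking is known without the $\log(1/\varepsilon)$ term.

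For the full range of $p$, the simplest proof we know is the original one [BDN]. Its key lemma, still used in later work [FSW, WZ], says that a vector $Z$ of $k$-wise independent $p$-stable variables satisfies
$$\mathbb P\Big(\max_t|\langle Z,x^t\rangle|\ge\lambda L_m\Big)=O\big(\lambda^{-2p/(2+p)}+k^{-1/p}\big).$$
It is derived from a chaining theorem, the Paley–Zygmund inequality, and the theorem that bounded independence fools stable sums.

In [BDN] the additive term $k^{-1/p}$ is of order $\varepsilon$, which rules out a union bound over the $\Omega(\varepsilon^{-2})$ counters. Their proof therefore reopens the analysis of the estimator. It counts the counters that are too large, too small or moving, and balances these counts using Chernoff bounds for limited independence. Strong tracking follows by a further reduction.

### What is new

The bounds are unchanged. The proof is simpler in three ways.

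1. **No additive term.** Using one extra vector of 4-wise independent signs, Lemma 4 obtains the tail bound $O(\lambda^{-p})$ in a few lines. This rate is optimal for $p<2$. The lemma needs no independence among the stable variables, no Paley–Zygmund inequality and no fooling theorem.
2. **No counting of counters.** A union bound now holds all counters still at once. The estimator's accuracy can be used as a black box, so the counting argument and the limited-independence Chernoff bounds disappear.
3. **One argument for all cases.** Measuring progress by $L_t^2$ treats $p<1$ and $p\ge1$ together. Weak and strong tracking are two choices of epochs in the same lemma.

Our algorithm takes a median of medians, whereas [BDN] take a single median.

We borrow several ideas. Applying the median trick to whole epochs is from [HTY]. Epochs with small $\ell_p$ increment, and conditioning on the magnitudes of the entries, are from [BDN]. Lemma 3 is known up to its constant [BCINWW, Nar]. We prove it in full by the classical bisection method [Bil, Mór], a compact form of chaining.

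## 2. The algorithm

If $\varepsilon^{-2}\ge n$, we can store $x^t$ exactly. So assume $\varepsilon^{-2}<n$.

Let $\mathcal D_p$ be the symmetric $p$-stable law, scaled so that its absolute value has median $1$. For some constant $K\ge1$, a variable $W\sim\mathcal D_p$ satisfies
$$\mathbb E\min(1,\theta^2W^2)\le K|\theta|^p\qquad(\theta\in\mathbb R).\tag{1}$$
For $p=2$, this holds because $W$ has finite variance. For $p<2$, the left side equals $\int_0^1\mathbb P(|\theta W|>\sqrt s)\,ds$, and we apply the standard tail bound $\mathbb P(|W|>\lambda)=O(\lambda^{-p})$ [Nol].

For $y\in\mathbb R^d$ with $d$ odd, let $g(y)=\operatorname{median}_j|y_j|$. Note that $|g(y)-g(y')|\le\|y-y'\|_\infty$.

**Proposition 2** (the one-query sketch [Ind, KNW]). *There is a random $d\times n$ matrix $A$, with $d=O(\varepsilon^{-2})$ odd and every entry distributed as $\mathcal D_p$, that has the following properties.*

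* **(Accuracy)** *For each fixed $x\in\mathbb R^n$, with probability at least $7/8$ we have $|g(Ax)-\|x\|_p|\le\varepsilon\|x\|_p$.*
* **(Storage)** *There is a matrix $\tilde A$ whose entries are one-word fixed-point numbers, computed from a random seed of $O(\varepsilon^{-2})$ words, such that with probability at least $7/8$ all entries of $\tilde A-A$ are at most $\varepsilon/m$ in absolute value.*

The proposition concerns one fixed vector and says nothing about tracking. The same ingredients are imported in [BDN]. The appendix gives an independent proof.

**One copy.** Draw $\tilde A$. Independently draw 4-wise independent uniform signs $\sigma\in\{\pm1\}^n$, and put $D=\operatorname{diag}(\sigma)$. Maintain the $d$ counters $\tilde ADx^t$: when item $i$ arrives, add $\sigma_i$ times column $i$ of $\tilde A$. The copy's estimate is
$$E_t=g(\tilde ADx^t).$$
The seeds and counters take $O(\varepsilon^{-2})$ words.

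**The algorithm.** Run an odd number $r$ of independent copies, and let $\hat L_t$ be the median of their estimates.

## 3. Proof of Theorem 1

Inequalities between vectors are coordinatewise. For $0\le u\le v$ and every $q\in(0,2]$,
$$\|v-u\|_q^2\le\|v\|_q^2-\|u\|_q^2.\tag{2}$$
Indeed, $\|v\|_q^2=\|(v_i^2)_i\|_{q/2}$ and $v_i^2\ge u_i^2+(v_i-u_i)^2$. Since $q/2\le1$, the function $\|\cdot\|_{q/2}$ is monotone and superadditive on nonnegative vectors (the reverse Minkowski inequality), and (2) follows.

**Lemma 3.** *Let $u^0\le\dots\le u^T$ be fixed vectors, let $\sigma$ be 4-wise independent uniform signs, and let $M=\max_t|\langle\sigma,u^t-u^0\rangle|$. Then*
$$(\mathbb EM^4)^{1/4}\le9\,\|u^T-u^0\|_2 .$$

*Proof.* We induct on $T$. The claim is trivial if $u^T=u^0$, which covers $T=0$. Otherwise translate and scale so that $u^0=0$ and $\|u^T\|_2=1$.

Let $c$ be the first index with $\|u^c\|_2^2>1/2$. Then $\|u^{c-1}\|_2^2\le1/2$, and $\|u^T-u^c\|_2^2\le1/2$ by (2). Define $M_1$ and $M_2$ like $M$, for the shorter chains $u^0,\dots,u^{c-1}$ and $u^c,\dots,u^T$. Then
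$$M\le|\langle\sigma,u^c\rangle|+\max(M_1,M_2).$$
By 4-wise independence, $\mathbb E\langle\sigma,u^c\rangle^4\le3\|u^c\|_2^4\le3$. By induction,
$$\mathbb E\max(M_1,M_2)^4\le\mathbb EM_1^4+\mathbb EM_2^4\le9^4/2.$$
Minkowski's inequality gives $(\mathbb EM^4)^{1/4}\le3^{1/4}+9\cdot2^{-1/4}<9$. ∎

**Lemma 4.** *Let $u^t$ and $\sigma$ be as above. Let $(W_1,\dots,W_n)$ be independent of $\sigma$, with each $W_i$ satisfying (1). The $W_i$ may depend on one another arbitrarily. Then for all $\lambda>0$,*
$$\mathbb P\Big(\max_t\Big|\sum_i\sigma_iW_i\,(u^t_i-u^0_i)\Big|>\lambda\Big)\le K\Big(\frac{9\,\|u^T-u^0\|_p}{\lambda}\Big)^p.$$

*Proof.* Put $v=u^T-u^0$ and condition on $W$. Absorbing the signs of the $W_i$ into $\sigma$ leaves it uniform and 4-wise independent. Apply Lemma 3 to the chain $(|W_i|u_i^t)_i$, and then Markov's inequality to $M^2$. The conditional probability is at most
$$\min\Big(1,\ \sum_i\frac{81v_i^2W_i^2}{\lambda^2}\Big)\le\sum_i\min\Big(1,\ \frac{81v_i^2W_i^2}{\lambda^2}\Big).$$
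Take expectations and use (1). ∎

Set
$$\eta=\frac{\varepsilon}{9}\,(8Kd)^{-1/p},$$
so that $\eta\le\varepsilon$ and $\log(1/\eta)=O(\log(1/\varepsilon))$. Call an interval $[a,b]\subseteq[m]$ an *epoch at scale $R$* if
$$L_a\le R\qquad\text{and}\qquad L_b^2-L_a^2\le\eta^2R^2 .$$

**Lemma 5.** *Fix an epoch $[a,b]$ at scale $R$. With probability at least $5/8$, one copy satisfies $|E_t-L_t|\le4\varepsilon R$ for all $t\in[a,b]$.*

*Proof.* Each of the following statements fails with probability at most $1/8$.

1. *The estimate starts out accurate: $|g(ADx^a)-L_a|\le\varepsilon R$.* Condition on $D$ and apply (Accuracy) to $Dx^a$, whose norm is $L_a\le R$.

2. *No counter moves much: $\|AD(x^t-x^a)\|_\infty\le\varepsilon R$ for all $t\in[a,b]$.* By (2), $\|x^b-x^a\|_p\le\eta R$. Apply Lemma 4 to each row of $A$. A union bound gives failure probability at most $dK(9\eta/\varepsilon)^p=1/8$.

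3. *Rounding is harmless: $\|(\tilde A-A)Dx^t\|_\infty\le\varepsilon R$ for all $t$.* This follows from (Storage), since $\|x^t\|_1\le m$ and $R\ge1$.

If all three hold, the Lipschitz property of $g$ gives $|E_t-L_a|\le3\varepsilon R$ throughout the epoch. Finally, $0\le L_t-L_a\le\sqrt{L_t^2-L_a^2}\le\eta R\le\varepsilon R$. ∎

**Proof of Theorem 1.** The median $\hat L_t$ errs by more than $4\varepsilon R$ somewhere in an epoch only if at least half the copies do. By Lemma 5 and Hoeffding's inequality, this has probability at most $e^{-r/32}$. So if $[m]$ is partitioned into $Q$ epochs, any $r\ge32\ln(Q/\delta)$ handles all of them with probability at least $1-\delta$.

The following partitions depend only on the stream and are used only in the analysis.

* *Weak tracking.* Group the times $t$ by the value of $\lfloor L_t^2/(\eta L_m)^2\rfloor$. This gives $Q\le1+\eta^{-2}$ epochs, each at scale $R=L_m$. So $r=O(\log\frac1\varepsilon+\log\frac1\delta)$ suffices.

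* *Strong tracking.* Group the times by the value of $\lfloor\log_{1+\eta^2}L_t^2\rfloor$. This gives $Q=O(\eta^{-2}\log m)$ intervals. Each interval $[a,b]$ is an epoch at scale $R=L_a$, and $R\le L_t$ throughout it. So $r=O(\log\frac1\varepsilon+\log\frac1\delta+\log\log m)$ suffices.

The space is $O(r\,\varepsilon^{-2}\log(nm))$ bits. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. ∎

## Appendix: a direct proof of Proposition 2

A reader content to cite the one-query sketch can skip this appendix. The derandomization in [KNW] uses FT-mollification. We instead add up independent vectors of constant-wise independence, a device borrowed from Kane's generator for Gaussian threshold functions [Kan].

Let $Z$ satisfy $\mathbb Ee^{\mathrm i\theta Z}=e^{-|\theta|^p}$, and let $\mu$ be the median of $|Z|$. Then $Z/\mu\sim\mathcal D_p$, so $Z$ satisfies (1) with another constant. The density of $Z$ is bounded, continuous and positive [Nol].

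Call $V=(s_jZ_j)_{j\le n}$ a *basic vector* if the $Z_j$ are pairwise independent copies of $Z$, and $s$ is an independent vector of 4-wise independent uniform signs.

**Step 1: one basic vector.** We claim that for all $y\in\mathbb R^n$,
$$\big|\mathbb Ee^{\mathrm i\langle V,y\rangle}-e^{-\|y\|_p^p}\big|\le C\|y\|_p^{2p}.\tag{3}$$

Condition on the $Z_j$, and put
$$a_j=y_jZ_j,\qquad b_j=\min(1,a_j^2),\qquad B=\sum_{j\ne l}b_jb_l,$$
where the sum is over ordered pairs. Relabel so that $|a_1|$ is largest. We first show that
$$\Big|\mathbb E_s\,e^{\mathrm i\sum_js_ja_j}-\prod_j\cos a_j\Big|\le B.\tag{4}$$

If $|a_j|>1$ for some $j\ge2$, then $B\ge2$ and (4) is trivial. Otherwise let $S=\sum_{j\ge2}s_ja_j$. Since $b_j^2\le b_1b_j$,
$$\mathbb E_sS^4\le3\Big(\sum_{j\ge2}b_j\Big)^2\le3B.$$
In the product $(\cos a_1+\mathrm is_1\sin a_1)\,e^{\mathrm iS}$, replace $e^{\mathrm iS}$ by its cubic Taylor polynomial. This changes the expectation by at most $\mathbb E_sS^4/24\le B/8$, both for our signs and for fully independent signs. The resulting polynomial has degree at most $4$ in $s$, so its two expectations agree. This proves (4).

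Next let $c_j=1-\cos a_j$, so that $0\le c_j\le2b_j$ and $|1-c_j|\le1$. Telescoping twice gives
$$\Big|\prod_j(1-c_j)-1+\sum_jc_j\Big|=\Big|\sum_lc_l\Big(1-\prod_{j<l}(1-c_j)\Big)\Big|\le\sum_{j<l}c_jc_l\le2B.$$
Pairwise independence and (1) give $\mathbb EB=O(\|y\|_p^{2p})$. Hence
$$\mathbb Ee^{\mathrm i\langle V,y\rangle}=1-\sum_j\mathbb E(1-\cos y_jZ)+O(\|y\|_p^{2p}).$$
The main term is the same for every basic vector. For the fully independent one, the left side equals $e^{-\|y\|_p^p}$. This proves (3).

**Step 2: one row.** Let $X=k^{-1/p}(V^1+\dots+V^k)$, where the $V^l$ are i.i.d. basic vectors and $k\ge2$. By stability, each entry of $X$ is distributed as $Z$.

Fix $x$ with $\|x\|_p=1$, and put $u=|\theta|^p/k$. By (3), $\mathbb Ee^{\mathrm i\theta\langle X,x\rangle}=\psi^k$ with $|\psi-e^{-u}|\le Cu^2$. For a small enough constant $u_0>0$ and all $u\le u_0$, we have $|\psi|\le e^{-u/2}$. In this range,
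$$|\psi^k-e^{-|\theta|^p}|\le kCu^2e^{-(k-1)u/2}\le\frac Ck\,|\theta|^{2p}e^{-|\theta|^p/4}.$$

We use Esseen's smoothing inequality [Pet, Chapter V]. If distribution functions $F,G$ have characteristic functions $\varphi_F,\varphi_G$, and $G$ has a bounded derivative, then for every $\tau>0$,
$$\sup|F-G|=O\Big(\int_{-\tau}^{\tau}\frac{|\varphi_F(\theta)-\varphi_G(\theta)|}{|\theta|}\,d\theta+\frac{\sup G'}{\tau}\Big).$$
Take $\tau=(u_0k)^{1/p}$. The distribution functions of $\langle X,x\rangle$ and $Z$ then differ by $O(k^{-1}+k^{-1/p})=O(k^{-1/2})$.

**Step 3: accuracy.** Since the density of $Z$ is positive and continuous, there is a constant $\gamma>0$ such that each of the events $|Z|>(1+\varepsilon)\mu$ and $|Z|<(1-\varepsilon)\mu$ has probability at most $\frac12-2\gamma\varepsilon$. By Step 2, for some $k=O(\varepsilon^{-2})$ the corresponding events for $\langle X,x\rangle$ each have probability at most $\frac12-\gamma\varepsilon$.

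Let $A$ have $d$ pairwise independent rows, each distributed as $X/\mu$. If $|g(Ax)-1|>\varepsilon$, then one of these two events occurs in at least half the rows. By Chebyshev's inequality, this has probability at most $2/(4\gamma^2\varepsilon^2d)$, which is at most $1/8$ for some odd $d=O(\varepsilon^{-2})$. Scaling gives (Accuracy) for every $x$.

**Step 4: storage.** By [CMS], we can generate $Z$ from independent uniform variables $U,U'\in(0,1)$ as
$$h(U,U')=\frac{\sin p\Theta}{(\cos\Theta)^{1/p}}\Big(\frac{\cos((1-p)\Theta)}{\ln(1/U')}\Big)^{(1-p)/p},\qquad\Theta=\pi(U-\tfrac12).$$
The matrix $A$ uses $N=2dkn=n^{O(1)}$ uniform variables. Let $\rho$ be the largest power of two not exceeding $1/(16N)$. With probability at least $7/8$, all $N$ variables lie in $[\rho,1-\rho]$.

On the square $[\rho,1-\rho]^2$, both cosines and the logarithm lie in $[\rho,1/\rho]$. So $h$ and its first derivatives are bounded there by $n^{O(1)}$. On this event, the signs and the first $\beta=O(\log(nm))$ bits of each uniform variable therefore determine every entry of $A$ to within $\varepsilon/m$, as a one-word number. Let $\tilde A$ consist of these approximations, with an entry set to $0$ if one of its truncated variables lies outside $[\rho,1-\rho]$.

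The algorithm generates only the signs and leading bits. The remaining bits are independent coins that exist only in the analysis. A basic vector needs a pairwise independent map $[n]\to\{0,1\}^{2\beta}$ and 4-wise independent signs. These take $O(1)$ words by polynomial hashing, so a row has a seed of $O(k)$ words.

View a row seed as a vector over a field of characteristic two that has at least $d$ elements, each fitting in a word. Store two independent uniform seeds $\xi,\xi'$. Give the rows the seeds $\xi+\alpha\xi'$, for $d$ distinct field elements $\alpha$. These seeds are uniform and pairwise independent, and the total storage is $O(k)=O(\varepsilon^{-2})$ words. ∎
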